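\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf\Large Noether charges to all orders for any number of particles\\ interacting in a quantum spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deformed relativistic symmetries reach experiment through the conservation laws of interacting particles. In spatial $\kappa$-Minkowski spacetime these laws have been derived only for two or three harmonically coupled particles, for a few rules of momentum composition, and at most to second order in the noncommutativity scale $\ell$. We treat any number of particles, general potentials and all orders. Under a nondegeneracy condition on the potential, a composition law is conserved by some interaction if and only if it closes the single-particle algebra and its rotation by $2\pi$ is the identity. No interaction conserves two such laws. For the $\kappa$-coproduct law and for a closed form of the proper-dS law we construct self-adjoint Hamiltonians at finite $\ell$. We show that the two theories are unitarily equivalent, to each other and to a theory with additive momenta, through an explicit map that preserves the kinetic energy of every particle. We also prove that a distant spectator can decouple only if the total momentum is additive in some single-particle variable, which accounts for the three-body terms found in earlier work.
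\end{abstract}

\section{Introduction}

Several approaches to quantum gravity suggest that spacetime coordinates may fail to commute at some short distance $\ell$, and in the best studied examples the relativistic symmetries survive in a deformed version \cite{review,MR}. To test such a scenario one must know what is conserved when particles interact. Noether analyses of free theories \cite{free} cannot settle this, since every function of the momenta of free particles is conserved.

Amelino-Camelia, Fabiano and Frattulillo \cite{AFF} made the question tractable by posing it for first-quantized particles in the spatial $\kappa$-Minkowski model of Ref.~\cite{soccer}. Working to order $\ell^2$ with two and three particles, they found deformed harmonic Hamiltonians that select the ``proper-dS'' composition law, its symmetrization, or the $\kappa$-coproduct law. Their three-particle Hamiltonians needed an extra term whose meaning was left open, and their symmetrized $\kappa$-coproduct Hamiltonians had no charges of the expected form. Moia, Stocchetti and Amelino-Camelia \cite{MSA} have since included Galilean boosts, for two harmonically coupled particles and two composition laws, with the symmetry algebra determined at leading order in $\ell$.

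Here we remove the restrictions on the order in $\ell$, the number of particles and the shape of the potential. We first determine all the composition laws that an interaction can select (Section~\ref{generic}). We then construct the proper-dS and $\kappa$-coproduct theories at finite $\ell$ and show that they are unitarily equivalent (Sections~\ref{dS} and~\ref{kappa}). Finally we identify the laws for which the extra many-body terms can be avoided (Section~\ref{pairs}).

Our main tool, a change of variables that mixes the momenta of different particles, has several precedents. Such changes were used to generate deformed kinematics to second order in Ref.~\cite{CCR}. Young and Zegers related $\kappa$-Poincar\'e to the undeformed algebra by a formal twist \cite{YZtwist}. In $1+1$ dimensions they also found exact covariant exchange maps for up to four free particles, and additive two-particle labels which are not globally defined \cite{YZ}. A unitary map acting on each particle separately can lead to additive momenta only if the law is already additive in some variable \cite{SMF}, as in the proposal of Ref.~\cite{JV}. Our maps are not of that product form. The geometric picture behind them is closest to the work of Kapovich, Millson and Treloar \cite{KMT}, who showed that moduli spaces of hyperbolic and Euclidean polygons with equal side lengths are symplectomorphic in three dimensions. The use of unitary maps to put interactions into a given representation of a symmetry group is familiar from relativistic few-body theory \cite{CP}.

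\section{Preliminaries}

We begin by describing the single-particle model in geometric terms, and then specify the Hamiltonians and the charges to be considered.

\subsection{Spatial 2D $\kappa$-Minkowski and its momentum space}

Time is commutative and the spatial coordinates obey $[x_2,x_1]=i\ell x_1$. In the conventions of Ref.~\cite{AFF} the symmetry algebra is
\begin{equation}\label{alg}
[P_1,P_2]=0,\qquad [R,P_2]=-iP_1,\qquad [R,P_1]=\frac{i}{2\ell}\big(1-e^{-2\ell P_2}\big)+\frac{i\ell}{2}P_1^2 ,
\end{equation}
with Casimir $\cC=4\ell^{-2}\sinh^2(\ell P_2/2)+e^{\ell P_2}P_1^2$. We represent it on $L^2(\mathbb R^2,d^2p)$, with $P_j=p_j$ and
\begin{equation}
q_j=i\,\partial/\partial p_j,\qquad x_1=q_1,\qquad x_2=q_2-\tfrac{\ell}{2}\{p_1,q_1\},
\end{equation}
where braces denote the anticommutator. To a real vector field $Y$ on momentum space we associate the symmetric operator $\widehat Y=-i(Y+\frac12\,\mathrm{div}\,Y)$.

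As is well known, momentum space is a hyperbolic plane, with metric $e^{2\ell p_2}dp_1^2+dp_2^2$. The functions defined by
\begin{equation}\label{emb}
X_0+X_2=e^{\ell p_2},\qquad X_0-X_2=e^{-\ell p_2}+\ell^2e^{\ell p_2}p_1^2,\qquad X_1=\ell e^{\ell p_2}p_1
\end{equation}
embed it as the hyperboloid $\langle X,X\rangle=X_0^2-X_1^2-X_2^2=1$. The origin is $O=(1,0,0)$, and distances are given by $\cosh\ell\, d(p,p')=\langle X,X'\rangle$. From Eq.~\eqref{alg} one finds $[R,X_0]=0$, $[R,X_1]=iX_2$ and $[R,X_2]=-iX_1$, so that $R=\widehat{\partial_\varphi}$, where $\varphi$ is the polar angle of $\vec X=(X_1,X_2)$.

We identify plane vectors with complex numbers and use the normal coordinate
\begin{equation}\label{u}
u(p)=d(0,p)\,e^{i\varphi}=p+O(\ell),\qquad\text{for which}\qquad \cC=\frac{2}{\ell^2}\big(\cosh\ell|u|-1\big).
\end{equation}
It is an analytic diffeomorphism onto $\mathbb C$. The commutators with $R$ in Eq.~\eqref{alg} are equivalent to $[R,u]=u$.

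\subsection{Deformations of $N$-particle Hamiltonians and charges}

Consider $N\ge2$ particles. Let $V(q^1,\dots,q^N)$ be a smooth real potential, invariant under common translations and rotations. We call $V$ \emph{regular} if its Hessian with respect to the relative coordinates $y^I=q^I-q^N$, $I<N$, is invertible at $y=0$. The harmonic potentials of Ref.~\cite{AFF} are regular. So is any sum over all pairs of smooth central potentials whose second derivatives at zero separation are all positive, or all negative.

By a \emph{deformation} of $V$ we mean a formal power series
\begin{equation}\label{H}
H=K+V_\ell,\qquad K=\sum_I\frac{\cC(p^I)}{2m_I},\qquad V_\ell=V(q)+\sum_{n\ge1}\ell^nV_n ,
\end{equation}
where each $V_n$ is a symmetric operator, polynomial in the momenta with coefficients smooth in $q$. By a \emph{composition law} we mean a set of charges
\begin{equation}\label{ansatz}
\cP=\sum_Ip^I+\sum_{n\ge1}\ell^n\cP^{(n)},\qquad
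\cR=\frac12\sum_I\{f_I,R^I\},\qquad f_I=1+\sum_{n\ge1}\ell^nf_I^{(n)} .
\end{equation}
Here $\cP^{(n)}_j$ and $f_I^{(n)}$ are real homogeneous polynomials in the momenta, of degrees $n+1$ and $n$. We require $\cP=p^I$ and $f_I=1$ when all momenta other than $p^I$ vanish. At order $\ell^2$, Eq.~\eqref{H} contains the Hamiltonian ansatz of Ref.~\cite{AFF} and Eq.~\eqref{ansatz} is its charge ansatz, in symmetric ordering.

A charge is conserved if it commutes with $H$ at every order. Note that $\cR=\widehat Z$ with $Z=\sum_If_I\partial_{\varphi_I}$, and that $Z$ annihilates every $\cC(p^I)$. Thus $K$ commutes with all the charges \eqref{ansatz}, and conservation means commutation with $V_\ell$. The charges close the algebra \eqref{alg} precisely when
\begin{equation}\label{closure}
Z\,u(\cP)=i\,u(\cP).
\end{equation}

Let $L$ be the undeformed total angular momentum. The operator $e^{i\theta\cR}$ is defined order by order by its Dyson expansion around $e^{i\theta L}$. It implements the flow $\phi_\theta$ of $Z$, and it commutes with $H$ if $\cR$ does.

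Any change of variables $k^I=p^I+O(\ell)$ is implemented by the unitary operator
\begin{equation}\label{U}
(U\psi)(p)=\Big|\det\frac{\partial k}{\partial p}\Big|^{1/2}\psi\big(k(p)\big).
\end{equation}
It satisfies $Up^IU^{-1}=k^I(p)$ and
\begin{equation}\label{Q}
Q^I_j\equiv Uq^I_jU^{-1}=\frac12\sum_{J,l}\Big\{\frac{\partial p^J_l}{\partial k^I_j},\,q^J_l\Big\},
\end{equation}
and $ULU^{-1}$ generates the rotations $k^I\to e^{i\theta}k^I$. If $k$ is polynomial in $p$ at each order, then $U$ is polynomial in $p$ and $q$ at each order, and $K+V(Q)=K+UV(q)U^{-1}$ is a deformation of $V$.

\section{Charges with generic composition}\label{generic}

Our first task is to decide which composition laws can be selected by an interaction.

\begin{result}\label{R1}
Let $V$ be regular. A composition law is conserved by some deformation of $V$ if and only if it closes the algebra \eqref{alg} and satisfies $e^{2\pi i\cR}=1$. Each deformation of $V$ conserves at most one composition law.
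\end{result}

We start by exhibiting the Hamiltonian, a step which does not need regularity. Since $\phi_{2\pi}$ is the identity, the flow can be linearized by Bochner's averaging \cite{Bochner}. We then correct the resulting variables so that they have the right sum:
\begin{equation}\label{kgeneric}
v^I=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}\,u(p^I)\circ\phi_\theta\;d\theta,\qquad
k^I=v^I+\frac1N\Big(u(\cP)-\sum_Jv^J\Big).
\end{equation}
Periodicity gives $v^I\circ\phi_\theta=e^{i\theta}v^I$, and by Eq.~\eqref{closure} $u(\cP)$ transforms in the same way. Hence $k^I\circ\phi_\theta=e^{i\theta}k^I$. Moreover $k^I=p^I+O(\ell)$ and $\sum_Ik^I=u(\cP)$. The operator \eqref{U} therefore satisfies
\begin{equation}\label{intertwine}
U\Big(\sum_Ip^I\Big)U^{-1}=u(\cP),\qquad ULU^{-1}=\cR .
\end{equation}
As $V(q)$ commutes with $\sum_Ip^I$ and $L$, the Hamiltonian
\begin{equation}\label{HU}
H=K+V(Q^1,\dots,Q^N)
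\end{equation}
conserves $\cP$ and $\cR$ to all orders. For equal masses it is symmetric under particle exchange whenever $V$ and the charges are.

Uniqueness and necessity rest on two facts about the undeformed regular potential. Write $P=\sum_Ip^I$.
\begin{itemize}
\item[(a)] A polynomial $F(p)$ that commutes with $V$ is a polynomial in $P$.
\item[(b)] If a polynomial vector field $Y$ annihilates $P$ and every $|p^I|^2$, and $[\widehat Y,V]=0$, then $Y=0$.
\end{itemize}
To prove them, use as momenta $P$ and $r=(p^1,\dots,p^{N-1})$. In the position representation $r^a=-i\partial/\partial y_a$, while $P$ commutes with $r$ and $y$ and acts as a parameter. Rotation invariance gives $\partial V/\partial y_b=B^{bc}y_c+O(y^2)$, where $B$ is the invertible Hessian.

For (a), let $F_n$ be the part of $F$ of highest degree $n$ in $r$. The highest-order part of $[F,V]=0$ reads
\begin{equation}\label{symbol}
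\frac{\partial F_n}{\partial r^b}\,\frac{\partial V}{\partial y_b}=0\qquad\text{for all }P,r,y.
\end{equation}
Since $B$ is invertible, the gradients of $V$ span all relative directions, so $n=0$. For $N=2$ the gradients of any nonconstant central potential span the plane, so in that case (a) holds without regularity.

For (b), we have $\widehat Y=-\frac12\{Y^a(P,r),y_a\}$. Let $Y_n$ be the part of highest degree in $r$. The highest-order part of the commutator gives $y_a(\partial Y_n^a/\partial r^b)(\partial V/\partial y_b)=0$. With $\partial^c=B^{cb}\partial/\partial r^b$, the terms quadratic in $y$ say that $\partial^cY^a_n$ is antisymmetric in $c,a$. Then $\partial^d\partial^cY_n^a$ is symmetric in its first two indices and antisymmetric in its last two, so it vanishes and $n\le1$.

Thus $Y$ is affine on each subspace of fixed $P$. Its component $Y^I$ along $p^I$ obeys $p^I_1Y^I_1+p^I_2Y^I_2=0$, and $p_1^I,p_2^I$ are independent affine functions on the subspace. This forces $Y^I=ic_Ip^I$, with $c_I$ real and constant on the subspace. Evaluating $\sum_JY^J=0$ at the point where $p^I=P$ and the other momenta vanish gives $c_IP=0$. So $Y=0$ for $P\neq0$, and hence everywhere.

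Now let a deformation of $V$ conserve $\cP$, and let $F$ be any conserved series in $\ell$ whose coefficients are polynomials in the momenta. By (a) its zeroth-order term is some $G_0(P)$. Then $(F-G_0(\cP))/\ell$ is a conserved series of the same kind, and iteration gives $F=G(\cP)$. Setting all momenta but the first to zero identifies $G$:
\begin{equation}\label{key}
F(p^1,\dots,p^N)=F(\cP,0,\dots,0).
\end{equation}
Suppose that $\cR$ is also conserved. The rest of Result~\ref{R1} follows in four steps.
\begin{enumerate}
\item If $\cP'$ is a second conserved total momentum, Eq.~\eqref{key} with $F=\cP'$ gives $\cP'=\cP$.
\item The function $F=Zu(\cP)$ is conserved by the Jacobi identity. Since $\partial_\varphi$ vanishes at the origin, $F(p,0,\dots,0)=iu(p)$. Eq.~\eqref{key} then gives the closure condition \eqref{closure}.
\item If $\cR'=\widehat{Z'}$ is a second conserved angular momentum, step 2 shows that $Z'-Z$ annihilates $\cP$. It also annihilates each $\cC(p^I)$. Its lowest nonzero order would contradict (b), so $\cR'=\cR$.
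\item The map $\phi_{2\pi}$ preserves each $\cC(p^I)$ and, by step 2, also $\cP$. If it were not the identity we would have $e^{2\pi i\cR}=1+i\ell^n\widehat Y+O(\ell^{n+1})$, with $Y\ne0$ annihilating $P$ and each $|p^I|^2$. This operator commutes with $V_\ell$, so $[\widehat Y,V]=0$, again contradicting (b).
\end{enumerate}

For two particles the condition $e^{2\pi i\cR}=1$ follows from closure, because in step 4 the vector $Y^A=-Y^B$ is orthogonal to both $p^A$ and $p^B$. For three particles it is an independent requirement. With $u^I=u(p^I)$, consider
\begin{equation}
u(\cP)=u^A+u^B+u^C,\qquad f_A=1+\ell^2\,u^B\times u^C\quad\text{and cyclic permutations}.
\end{equation}
These charges close the algebra, thanks to the planar identity $\sum_{\rm cyc}(u^B\times u^C)\,u^A=0$. But $Z=\sum_I\partial_{\varphi_I}+\ell^2Y$ with $Y$ nonzero and rotation invariant, so $\phi_{2\pi}=\exp(2\pi\ell^2Y)$ is not the identity. No deformation of a regular potential conserves this covariant law.

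On the other hand, the admissible laws form an infinite-dimensional family. It contains $\cR=\sum_IR^I$ together with $u(\cP)=\sum_Is_Iu^I$, where the $s_I$ are arbitrary real series in the products $\ell^2u^J\cdot u^M$, subject only to $s_I=1$ when $p^I$ is the sole nonzero momentum.

\section{Charges with proper-dS composition}\label{dS}

We now pass from power series to finite $\ell$. The proper-dS law \cite{AGP} enters Ref.~\cite{AFF} through its second-order expansion, so we first need a closed form. One is supplied by the hyperbolic parallelogram rule, Ungar's coaddition \cite{Ungar} (see Ref.~\cite{KG} for an early proposal of a parallelogram rule in curved momentum space). Define $p^A\oplus_{dS}p^B$ as the image of the origin under the point reflection through the midpoint of $p^A$ and $p^B$:
\begin{equation}\label{para}
X(p^A\oplus_{dS}p^B)=\lambda\,(X^A+X^B)-O,\qquad\lambda=\frac{X_0^A+X_0^B}{1+\langle X^A,X^B\rangle},\qquad \cR=R^A+R^B.
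\end{equation}
By Eq.~\eqref{emb} this means
\begin{equation}
e^{\ell\cP_2}=\lambda\big(e^{\ell p_2^A}+e^{\ell p_2^B}\big)-1,\qquad
e^{\ell\cP_2}\cP_1=\lambda\big(e^{\ell p_2^A}p_1^A+e^{\ell p_2^B}p_1^B\big).
\end{equation}
Using $\lambda=1+\frac12\vec X^A\cdot\vec X^B+O(\ell^4)$ and $\vec X=\ell\,(p_1+\ell p_1p_2,\;p_2-\frac\ell2p_1^2)+O(\ell^3)$, one obtains
\begin{equation}
\begin{aligned}
\cP_1&=\big(p_1^Ae^{-\ell p_2^B}+p_1^Be^{-\ell p_2^A}\big)\Big[1+\frac{\ell^2}{2}\big(p_2^Ap_2^B-p_1^Ap_1^B\big)\Big]+O(\ell^3),\\
\cP_2&=p_2^A+p_2^B+\ell p_1^Ap_1^B+\frac{\ell^2}{2}\Big[p_1^Ap_1^B(p_2^A+p_2^B)-(p_1^A)^2p_2^B-(p_1^B)^2p_2^A\Big]+O(\ell^3).
\end{aligned}
\end{equation}
This is the proper-dS law of Ref.~\cite{AFF}. We do not claim agreement with the prescription of Ref.~\cite{AGP} beyond this order. Any other rotation-covariant continuation is covered by Result~\ref{R1}.

For $N$ particles we compose from the left, as in Ref.~\cite{AFF}:
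\begin{equation}\label{chain}
z_0=0,\qquad z_n=z_{n-1}\oplus p^n,\qquad\cP=z_N .
\end{equation}
We shall use only three properties of the law:
\begin{itemize}
\item[(i)] $(p^1,\dots,p^N)\mapsto(z_1,\dots,z_N)$ is an analytic diffeomorphism;
\item[(ii)] $d(z_{n-1},z_n)=d(0,p^n)$;
\item[(iii)] $\cR$ generates the simultaneous rotation of all the $z_n$ about the origin.
\end{itemize}
For $\oplus_{dS}$, the reflection that defines $z_n$ exchanges $0$ with $z_n$ and $p^n$ with $z_{n-1}$, which gives (ii). Its centre is also the midpoint of $0$ and $z_n$, so $p^n$ is recovered analytically from $z_{n-1}$ and $z_n$, which gives (i). Property (iii) is the rotation covariance of Eq.~\eqref{para}.

A configuration of momenta is thus a chain of $N$ links in the hyperbolic plane. We want to turn it into a Euclidean chain with the same link lengths and the same endpoint. The difficulty is to do so smoothly at collinear configurations and at vanishing momenta, since otherwise the operators \eqref{Q} would be singular.

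We begin with two links. For two points $z,z'$ put
\[
u=u(z),\qquad W=u(z'),\qquad a=|u|,\qquad b=d(z,z'),\qquad c=|W|,
\]
and write $u\overline W=ac\,e^{i\beta}$. Let $\beta_0$ be the angle corresponding to $\beta$ in the equally oriented Euclidean triangle with sides $a,b,c$. (This is the hyperbolic version of the cartographers' two-point equidistant projection.) The two laws of cosines give
\begin{equation}
\tan^2\frac\beta2=\frac{\cosh\ell b-\cosh\ell(a-c)}{\cosh\ell(a+c)-\cosh\ell b},\qquad
\tan^2\frac{\beta_0}2=\frac{b^2-(a-c)^2}{(a+c)^2-b^2}.
\end{equation}
The function $\sigma(x)=\sinh(\ell x/2)/(\ell x/2)$ is even, positive and analytic, and it satisfies $\cosh\ell x-\cosh\ell x'=\frac{\ell^2}2(x^2-x'^2)\,\sigma(x+x')\,\sigma(x-x')$. Therefore
\begin{equation}\label{tau}
\tan\frac{\beta_0}2=\tau\tan\frac\beta2,\qquad
\tau=\left[\frac{\sigma(a+c+b)\,\sigma(a+c-b)}{\sigma(a-c+b)\,\sigma(a-c-b)}\right]^{1/2}.
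\end{equation}
Equivalently, $e^{i\beta_0}=(e^{i\beta}-\epsilon)/(1-\epsilon e^{i\beta})$ with $\epsilon=(\tau-1)/(\tau+1)\in(-1,1)$.

Now $\tau$ is analytic for all real $a,b,c$ and even in $b$, and it goes into $1/\tau$ when either $a$ or $c$ changes sign. So $\epsilon$ is even in $b$ and odd in each of $a$ and $c$. It follows that $\epsilon=ac\,h(a^2,b^2,c^2)$ with $h$ analytic; explicitly, $h=\ell^2/12+O(\ell^4)$. The phase $\omega=e^{i(\beta_0-\beta)}$ then takes the form
\begin{equation}\label{omega}
\omega(z,z')=\frac{1-h\,\overline u\,W}{1-h\,u\,\overline W},\qquad\text{and by construction}\qquad|W-\omega u|=d(z,z').
\end{equation}
When $ac=0$ we have $\omega=1$ and the second relation holds trivially. Squared hyperbolic distances are analytic and $|hu\overline W|=|\epsilon|<1$, so $\omega$ is analytic everywhere, degenerate triangles included. It is also rotation invariant.

The map $(u,W)\mapsto(\zeta,W)$, $\zeta=\omega u$, has an analytic inverse. Indeed, the same triples $(a,b,c)$ occur as side lengths in both geometries, and the relation between $\beta$ and $\beta_0$ is inverted by $\epsilon\to-\epsilon$. Hence
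\begin{equation}\label{inverse}
u=\zeta\,\frac{1+h\,\overline\zeta\,W}{1+h\,\zeta\,\overline W},\qquad h=h\big(|\zeta|^2,|W-\zeta|^2,|W|^2\big).
\end{equation}

Next we turn to $N$ links. Set $\omega_n=\omega(z_n,z_{n+1})$ and
\begin{equation}\label{kexact}
\zeta_0=0,\qquad\zeta_n=\omega_{N-1}\cdots\omega_n\,u(z_n)\quad(0<n<N),\qquad\zeta_N=u(z_N),\qquad k^I=\zeta_I-\zeta_{I-1}.
\end{equation}
Then $|k^1|=|u(p^1)|$ and, by Eq.~\eqref{omega}, $|k^{n+1}|=|u(z_{n+1})-\omega_nu(z_n)|=d(z_n,z_{n+1})$. With (ii) and (iii) we conclude that
\begin{equation}\label{three}
|k^I|=|u(p^I)|,\qquad\sum_Ik^I=u(\cP),\qquad k^I\circ\phi_\theta=e^{i\theta}k^I .
\end{equation}
The map can be inverted starting from the last link. First $\zeta_N$ gives $z_N$. Once $z_{n+1},\dots,z_N$ are known, $\zeta_n$ gives $\omega_nu(z_n)$ and Eq.~\eqref{inverse} gives $z_n$. By (i), $p\mapsto k$ is therefore an analytic diffeomorphism of all of $\mathbb R^{2N}$, with $k=p+O(\ell)$. The associated operator \eqref{U} is unitary at finite $\ell$, and it yields the following.

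\begin{result}\label{R2}
Let $V$ be bounded below and polynomially bounded. For every $N$ and $\ell>0$, the Hamiltonian $H=K+UV(q)U^{-1}$ built from Eq.~\eqref{kexact} is self-adjoint as a sum of quadratic forms, and it conserves $\cP$ and $\cR$ exactly. Eq.~\eqref{intertwine} holds, and
\begin{equation}\label{flat}
U^{-1}HU=\sum_I\frac{\cosh(\ell|p^I|)-1}{m_I\ell^2}+V(q).
\end{equation}
If the only translations leaving $V$ invariant are the common ones, every bounded measurable function of the momenta that commutes with $H$ is a function of $\cP$.
\end{result}

Eqs.~\eqref{intertwine} and \eqref{flat} follow from Eqs.~\eqref{three} and \eqref{u}. The two terms in Eq.~\eqref{flat} define closed forms that are bounded below. Their common domain $\mathcal D$ contains the smooth functions of compact support in $p$, so their sum defines a self-adjoint operator. Ordinary translations and rotations preserve both forms, which proves conservation.

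For the last statement, we work in the variables of Eq.~\eqref{flat}. The functions in question form a von Neumann algebra, so it suffices to consider $F$ with $|F|=1$. Such an $F$ maps $\mathcal D$ onto itself and preserves the total and the kinetic forms, hence also the form of $V$ on $\mathcal D$. Since $V$ is polynomially bounded, $\mathcal D$ is a form core for it, so $F$ commutes with $V$. In position space $F$ is convolution with a distribution $\check F$, and
\begin{equation}
\big(V(q)-V(q')\big)\,\check F(q-q')=0 .
\end{equation}
Every point in the support of $\check F$ is thus a period of $V$, that is, a common translation. A bounded function whose Fourier transform is supported on that subspace depends only on $\sum_Ip^I$, as claimed. For regular $V$, Result~\ref{R1} shows in addition that $\cR$ is the only conserved angular momentum of the form \eqref{ansatz}.

Because the map preserves the length of every link, it also provides exact boosts. Replace $\cC/2m$ by $|u|^2/2m$, which differs from it only from order $\ell^2$ on. The right-hand side of Eq.~\eqref{flat} then becomes the ordinary Galilean Hamiltonian. The operators $\mathcal G_j=\sum_Im_IQ^I_j$ commute with each other, rotate as a vector under $\cR$, and satisfy
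\begin{equation}
[\mathcal G_j,u_l(\cP)]=i\delta_{jl}\sum_Im_I,\qquad[\mathcal G_j,H]=i\,u_j(\cP).
\end{equation}
With this kinetic term $\mathcal G-t\,u(\cP)$ is conserved, and the interacting $N$-particle system carries the same nonlinear realization of the Galilei algebra as a single particle of the total mass.

For $N\ge3$ the law \eqref{chain} is not symmetric under particle exchange. Averaging $u(\cP)$ over all orderings, while keeping $\cR=\sum_IR^I$, gives a symmetric law that meets both conditions of Result~\ref{R1}. The orderings differ only from order $\ell^2$ on, so for $N=3$ this law reduces at that order to the symmetrized proper-dS law of Ref.~\cite{AFF}. Eqs.~\eqref{kgeneric} and \eqref{HU} then supply exchange-symmetric Hamiltonians for it, for all $N$ and to all orders.

\section{Charges with $\kappa$-coproduct composition}\label{kappa}

The same construction applies to the coproduct law
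\begin{equation}\label{cop}
p\oplus_\kappa p'=\big(p_1+e^{-\ell p_2}p_1',\;p_2+p_2'\big),\qquad
\cR=\sum_Ie^{-\ell(p_2^1+\dots+p_2^{I-1})}R^I .
\end{equation}
Property (i) holds because $\oplus_\kappa$ is a group law. Property (ii) holds because $p'\mapsto p\oplus_\kappa p'$ preserves the metric and sends $0$ to $p$. As for (iii), the coproduct is an algebra homomorphism \cite{MR}, so the first $n$ terms of $\cR$ close the algebra \eqref{alg} with $z_n$. The remaining terms commute with $z_n$. Hence $[\cR,u(z_n)]=u(z_n)$ for every $n$.

Result~\ref{R2} and the construction of boosts therefore hold for the $\kappa$-coproduct as well. Moreover, the right-hand side of Eq.~\eqref{flat} does not depend on the law. Together with Eq.~\eqref{three} this proves the following.

\begin{result}\label{R3}
For every $N$ and $\ell>0$, the unitary operator $T=U_\kappa U_{dS}^{-1}$ commutes with the kinetic energy of each particle and maps the proper-dS charges to the $\kappa$-coproduct charges. It maps the Hamiltonians of Result~\ref{R2} into each other. More generally, it maps every Hamiltonian conserving the first set of charges to one that conserves the second and has the same kinetic term and the same spectrum.
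\end{result}

The two laws are two ways of assigning momenta to the links of the same hyperbolic chain, and $T$ changes only the directions of the individual momenta. A given Hamiltonian does select its law, as found in Ref.~\cite{AFF}. But energy levels, total charges and individual kinetic energies cannot tell the two classes of theories apart.

This equivalence does not extend to all admissible laws. At given $|u(p^I)|$, the largest value of $|u(\cP)|$ for a chain is $\sum_I|u(p^I)|$. It is strictly smaller for the law $\vec X(\cP)=\sum_I\vec X(p^I)$, as soon as two momenta are nonzero. The joint spectrum of the total and individual Casimirs is then different.

The chain picture also shows that invariant interactions need not be complicated, a concern raised in Ref.~\cite{AFF}. For two particles an exact harmonic potential, alternative to that of Result~\ref{R2}, is
\begin{equation}\label{simple}
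V_\kappa^{AB}=\frac g2\Big[\big(e^{-\ell p_2^A}x_1^A-x_1^B\big)^2+\big(x_2^A-x_2^B+\tfrac\ell2\{p_1^A,x_1^A\}\big)^2\Big].
\end{equation}
The two operators being squared commute with $\cP$. In the variables $(p^A,\cP)$ they are $ie^{-\ell p_2^A}\partial/\partial p_1^A$ and $i\partial/\partial p_2^A$. The square bracket is thus $-\Delta-\ell^2/4$, where $\Delta$ is the Laplace--Beltrami operator of the middle vertex of the chain, written in the flat measure. It commutes with $\cR$ by (iii).

We now consider particle exchange. Ref.~\cite{AFF} found that its symmetrized Hamiltonians have no charges of the form \eqref{ansatz}. Result~\ref{R1} gives a statement about all interactions: \emph{no deformation of a regular potential conserves the symmetrized coproduct momentum together with an angular momentum of the form \eqref{ansatz}.} It suffices to show that closure fails for two particles, since the other momenta can be set to zero. With $s=e^{-\ell p_2^A}$ and $t=e^{-\ell p_2^B}$ the symmetrized momentum is
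\begin{equation}
\cP_1=\tfrac12(1+t)\,p_1^A+\tfrac12(1+s)\,p_1^B,\qquad\cP_2=p_2^A+p_2^B .
\end{equation}
The relation $[\cR,\cP_2]=-i\cP_1$ reads $f_Ap_1^A+f_Bp_1^B=\cP_1$. On the locus $p_1^A=p_1^B=0$ it fixes $f_A=(1+t)/2$ and $f_B=(1+s)/2$. The relation for $[\cR,\cP_1]$ on that locus then requires the vanishing of
\begin{equation}
1-s^2t^2-\tfrac14(1+t)^2(1-s^2)-\tfrac14(1+s)^2(1-t^2)=\tfrac12(1-s)(1-t)(1-st),
\end{equation}
which is not zero.

Identical particles can nevertheless be described without changing the law. For equal masses and symmetric $V$, the ordinary permutation operators $\pi$ commute with the Hamiltonian \eqref{flat} and with the additive charges. The operators $U\pi U^{-1}$ therefore form an exact unitary representation of $S_N$, for every $N$, that commutes with $H$, $\cP$ and $\cR$ and reduces to ordinary exchange at $\ell=0$.

Finally, Results~\ref{R2} and~\ref{R3} hold in any number $D\ge2$ of spatial dimensions, with $[x_D,x_j]=i\ell x_j$ for $j<D$ and with the total angular momentum defined by (iii). Momentum space is then hyperbolic $D$-space, and the proofs of (i) and (ii) are unchanged. The phase $\omega$ is replaced by the rotation through the same angle in the plane of $u$ and $W$. In the Euclidean Clifford algebra this rotation is $v\mapsto\gamma v\gamma^{-1}$ with $\gamma=1-hWu$. It is rotation covariant, and it is analytic because $\gamma$ has norm $|1-\epsilon e^{i\beta}|>0$. Eq.~\eqref{kexact}, with its factors in the order written, again gives a diffeomorphism satisfying Eq.~\eqref{three}.

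\section{Charges with pairwise interactions}\label{pairs}

Since $Q^I$ involves the variables of all the particles, $V(Q)$ is in general not a sum of two-particle operators even when $V$ is. We now show that this feature, seen as an extra term in the examples of Ref.~\cite{AFF}, is imposed by the composition law. It is enough to consider three particles. Let $V^{AB}$, $V^{BC}$ and $V^{AC}$ be deformed pair potentials: each acts only on the indicated pair and reduces at $\ell=0$ to a nonconstant central potential.

\begin{result}\label{R4}
If a total momentum $\cP$ of the form \eqref{ansatz} commutes with each $V^{IJ}$, there is a single-particle series $\chi(p)=p+O(\ell)$ such that
\begin{equation}\label{additive}
\chi(\cP)=\chi(p^A)+\chi(p^B)+\chi(p^C).
\end{equation}
The hypothesis holds in each of the following situations, in which $H$ is assumed to conserve $\cP$.
\begin{itemize}
\item[(A)] Distant spectators decouple. That is, for each pair $IJ$ the coefficient functions of $H-K-V^{IJ}$ tend to zero with all their derivatives, order by order, as the third particle is translated to infinity. Three-body forces are allowed.
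\item[(B)] $H=K+V^{AB}+V^{BC}+V^{AC}$, where each $V^{IJ}$ deforms $\frac g2(q^I-q^J)^2$ with $g>0$, is at most quadratic in the coordinates, and conserves some two-particle total momentum.
\end{itemize}
\end{result}

To see this, write $a,b,c$ for the three momenta, and let $F_{AB}(a,b)$, $F_{BC}(b,c)$ and $F_{AC}(a,c)$ be obtained from $\cP$ by setting the remaining momentum to zero. Expand $\cP$ in monomials of $c$. Each coefficient commutes with $V^{AB}$, and the constant one is $F_{AB}$. By Eq.~\eqref{key} for two particles, every coefficient is a function of $F_{AB}$. The same holds for the other pairs, so
\begin{equation}
\cP=G\big(F_{AB}(a,b),c\big)=G'\big(a,F_{BC}(b,c)\big)=G''\big(F_{AC}(a,c),b\big).
\end{equation}
Setting $b=0$ or $a=0$ in the first form gives $G=F_{AC}=F_{BC}$. Setting $c=0$ or $b=0$ in the second gives $G'=F_{AB}=F_{AC}$. All these functions therefore coincide with a single $F$, and the first two forms say that $F$ is associative. In the third form, $c=0$ gives $G''=F$, and then $a=0$ gives $F(c,b)=F(b,c)$.

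After absorbing $\ell$ into the momenta, $F$ is thus a commutative formal group law. Over a field of characteristic zero every such law has a logarithm, namely a series $\chi$ tangent to the identity with $\chi(F(a,b))=\chi(a)+\chi(b)$ \cite{Hazewinkel}. This proves Eq.~\eqref{additive}.

In situation (A), $\cP$ has constant coefficients in the position representation. Translating the third particle to infinity in $[\cP,H]=0$ therefore leaves $[\cP,V^{IJ}]=0$.

In situation (B), use as variables for the pair $IJ$ its conserved momentum and $p^I$. Then $V^{IJ}$ contains only the derivatives $\partial^{IJ}_m$ with respect to $p^I_m$ at fixed pair momentum. Its second-order part is $-\Gamma_{IJ}^{mn}\partial_m^{IJ}\partial^{IJ}_n$, with $\Gamma_{IJ}^{mn}=\frac g2\delta^{mn}+O(\ell)$. For each component $j$,
\begin{equation}
0=\big[[H,\cP_j],\cP_j\big]=-2\sum_{IJ}\Gamma^{mn}_{IJ}\,(\partial^{IJ}_m\cP_j)(\partial^{IJ}_n\cP_j).
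\end{equation}
If some $\partial_m^{IJ}\cP_j$ were nonzero, the lowest order in $\ell$ on the right would be $-g$ times a nonzero sum of squares of real polynomials. So they all vanish, and $\cP$ commutes with each $V^{IJ}$.

Conversely, every momentum of the form \eqref{additive} is conserved by pairwise interactions, because for $k^I=\chi(p^I)$ the operator $U$ factorizes over the particles. With $\chi=u$ the angular momentum $\sum_IR^I$ is conserved too. Laws of this kind are those of Ref.~\cite{JV}.

None of the three laws of Ref.~\cite{AFF} has the form \eqref{additive}. The $\kappa$-coproduct is not commutative. The proper-dS law and its symmetrization share a two-particle law which is not associative \cite{AGP}. Indeed, in the variables $\vec X/\ell$, Eq.~\eqref{para} reads $a\oplus b=(1+\frac{\ell^2}2\,a\cdot b)(a+b)+O(\ell^4)$, so that
\begin{equation}
(a\oplus b)\oplus c-a\oplus(b\oplus c)=\frac{\ell^2}2\big[(b\cdot c)\,a-(a\cdot b)\,c\big]+O(\ell^4).
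\end{equation}
By (B), an all-order harmonic theory with any of these laws needs an extra term, however its quadratic momentum-conserving pair potentials are chosen. By (A), for short-range forces the extra term cannot fade away in all the limits in which one particle is removed. It describes a dependence of the force within a pair on a spectator at arbitrary distance. The ``spectator problem'', long discussed at the kinematical level \cite{KGintro}, thus cannot be cured by any choice of Hamiltonian in the class \eqref{H}.

\section{Closing remarks}

The examples of Refs.~\cite{AFF,MSA} showed that the free theory does not fix the total charges. For the class of charges introduced in Ref.~\cite{AFF}, extended to all orders, we have determined how much freedom remains. Closure of the algebra and triviality of the full rotation are the only constraints, and each law that satisfies them is selected by an explicit Hamiltonian.

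Two further findings bear on the physical meaning of this freedom. The proper-dS and $\kappa$-coproduct theories differ only in the directions assigned to individual momenta, so an experiment meant to distinguish them needs an independent account of how those directions are measured. And once the individual momenta are fixed, the decoupling of distant spectators does discriminate among laws, leaving only the additive ones.

Results~\ref{R1} and~\ref{R4} concern formal power series, and the necessity and uniqueness parts of Result~\ref{R1} assume a regular potential. Results~\ref{R2} and~\ref{R3} hold at finite $\ell$. Our exact boosts use the kinetic term $|u|^2/2m$, and we have not attempted to identify them with the leading-order generators of Ref.~\cite{MSA}. The whole analysis relies on a commutative time coordinate. For space/time $\kappa$-Minkowski the chains would lie in de Sitter space, and it remains to be seen whether a global analogue of Eq.~\eqref{kexact} can support interactions there.

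\end{document}
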